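\documentclass[11pt]{amsart}
\usepackage{amsfonts, amsthm, amsmath, amssymb}
\usepackage[top=1in,bottom=1in,left=1in,right=1in]{geometry}
\usepackage{hyperref}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bN}{\mathbb{N}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\hmin}{h_{\min}}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem*{thmm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Ground states and the parity of simple currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

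\begin{abstract}
A group of simple currents assembles into a vertex algebra exactly when a certain quadratic form is trivial. We compute this form for every simple, self-dual, $\bN$-graded, $C_2$-cofinite vertex operator algebra, rational or not. Its value on a simple current $J$ is $\exp 2\pi i(h(J\boxtimes N)-h(N))$, where $N$ is any simple module of least conformal weight. This replaces the evenness hypothesis in Carnahan's extension theorem by a necessary and sufficient condition on conformal weights. The main tool is an inequality between characters that needs neither unitarity nor cofiniteness. It also proves M\"oller's conjectures on the conformal weights of twisted modules. An example shows that the formula fails for M\"obius vertex algebras with no conformal vector.
\end{abstract}

\maketitle

\tableofcontents

\subsubsection{Introduction}

This paper determines when a direct sum of simple currents is a vertex algebra. Carnahan \cite{C14} showed that the only obstruction is the quadratic form $J\mapsto\Omega(J)$ that compares the intertwining operator on $J\otimes J$ with its skew-symmetric transpose. He called an integral-weight simple current \emph{even} if $\Omega(J)=1$, and proved that groups of even currents give extensions. His last theorem removes the evenness hypothesis, conditionally on an ``evenness conjecture''. The model is the spin-statistics theorem for conformal nets \cite{GL96}, which predicts that $\Omega(J)=e^{2\pi i h(J)}$, where $h(J)$ is the lowest weight.

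The prediction is false in general. Symplectic fermions are a counterexample, as recorded in \cite{C14}, and there are rational counterexamples as well \cite{CKL15}. Creutzig, Kanade and Linshaw showed that the sum is at worst a superalgebra, and that in a ribbon category the defect is the categorical dimension of $J$ \cite{CKL15}. McRae recently proved that the module category is ribbon for all the algebras in our main theorem \cite{Mc26}. These results convert the sign $\Omega(J)e^{-2\pi i h(J)}$ into another sign, which still has to be computed. It is known to be $1$ for regular vertex operator algebras whose non-vacuum simple modules have strictly positive weight \cite{vEMS,DJX13,CKL15}.

We show that the prediction becomes correct once spin is measured from a module of least weight, which need not be the vacuum. We call such a module a \emph{ground state module}. Its importance in non-unitary rational theories was emphasized by Gannon \cite{G03}. In the rational case, the Perron--Frobenius argument for the $S$-matrix yields our formula for \emph{some} ground state module. That argument does not say which one, and uniqueness of the ground state module is an open problem (see \cite{BG10}). We prove the formula for \emph{every} ground state module, without assuming rationality. The same distinction is at the heart of M\"oller's conjectures \cite{Mo18}: he proved that twisted modules of a holomorphic vertex operator algebra do not lie below the vacuum, and conjectured that they lie strictly above it.

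The proof has three steps. First, the Borcherds identity embeds a module $M$ into a sum of shifted copies of $J\boxtimes M$ and $J^{-1}\boxtimes M$. The familiar tensor power trick removes the number of copies from the resulting inequality, and shows that $M$ and $J\boxtimes M$ have asymptotically equal characters. Second, the same inequality, applied to a permutation-twisted module, shows that no logarithm occurs in the leading asymptotics of a character. Third, we compare the two periods of a genus one two-point function. This last step adapts the recursion of Zhu \cite{Z96} and Dong--Li--Mason \cite{DLM00} to pseudo-traces, and the comparison of periods is the Moore--Seiberg--Huang method, as used for example in \cite{Mc21a}. We do not use rigidity.

The hypotheses of \cite{C14} are weaker than ours in two respects: the algebra there is only M\"obius, and may have vectors of negative weight. We show that our formula is false in the M\"obius setting. We do not prove it for conformal algebras with vectors of negative weight, and we do not settle the uniqueness of the ground state module.

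\subsubsection{Main results}

A vertex operator algebra is \emph{strongly finite} if it is simple, self-dual, $\bN$-graded and $C_2$-cofinite. Our first result computes the obstruction, for simple currents of arbitrary weight.

\begin{thmm}[\ref{thm:spin}]
Let $V$ be strongly finite, and let $N$ be any ground state module. Then every simple current $J$ satisfies
\[ \Omega(J)=\exp 2\pi i\bigl(h(J\boxtimes N)-h(N)\bigr). \]
\end{thmm}

Our second result is an unconditional replacement for Theorems 3.2.12 and 3.2.14 of \cite{C14}.

\begin{thmm}[\ref{thm:extension}]
Let $V$ and $N$ be as above, and let $\{M_i\}_{i\in A}$ be a group of simple currents.
\begin{enumerate}
\item $\bigoplus_{i\in A}M_i$ is a simple current extension of $V$ if and only if $h(M_i\boxtimes N)-h(N)\in\bZ$ for all $i$. The structure is then unique up to isomorphism.
\item If the $M_i$ have integral weights, then $\bigoplus_{i\in A}M_i$ is a vertex superalgebra, in which $M_i$ is odd exactly when $h(M_i\boxtimes N)-h(N)\in\frac12+\bZ$.
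\item If no $V$-module has a negative weight, then $\Omega(J)=e^{2\pi i h(J)}$ for every simple current. In particular, every group of integral-weight simple currents gives an extension.
\end{enumerate}
\end{thmm}

Our third result concerns twisted modules. Its first part is Conjectures 1.1 and 2.2 of \cite{Mo18}.

\begin{thmm}[\ref{thm:twisted}]
Let $W$ be a $C_2$-cofinite vertex operator algebra that is either holomorphic, or strongly finite with $W_0=\bC\unit$. Let $g\neq1$ be an automorphism of finite order. Then the lowest weight of any simple $g$-twisted module is strictly greater than the least weight of an untwisted module.
\end{thmm}

\section{Notation and definitions}

\subsection{Modules and simple currents}

Vertex operator algebras are $\bZ$-graded, with weights bounded below and finite dimensional weight spaces. A module is a grading-restricted generalized module. We write $M_{[h]}$ for the generalized weight spaces of $M$, and $M'$ for its contragredient. We write $h(M)$ for the lowest weight of a simple module, and $Y(a,x)=\sum_m a(m)x^{-m-1}$. If $M$ has real weights, we set
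\[ \ch_M(q)=\sum_h \dim M_{[h]}\,q^h\in[0,\infty] \qquad (0<q<1). \]

Let $V$ be strongly finite, of central charge $c$. Its modules form a finite abelian braided tensor category, with twist $e^{2\pi iL(0)}$ (\cite{HLZ,H09}; see \cite[\S2]{Mc21a}). By \cite{Mi04}, $c$ and all weights are rational, and $M/C_2(M)$ is finite dimensional for each simple module $M$.

\begin{defn}
Let $\hmin$ be the minimum of $h(M)$ over all simple modules. A \emph{ground state module} is a simple module $N$ with $h(N)=\hmin$. A \emph{simple current} is an invertible module $J$. Its inverse is $J'$, and we write $J^k$ for its tensor powers. We let $\Omega(J)$ be the scalar by which the braiding acts on $J\boxtimes J$. Equivalently, a nonzero intertwining operator $\cY$ of type $\binom{J\boxtimes J}{J\ J}$ satisfies
\[ e^{zL(-1)}\cY(b,e^{\pi i}z)a=\Omega(J)\,\cY(a,z)b . \]
A \emph{simple current extension} by a group $\{M_i\}_{i\in A}$ of simple currents is a vertex algebra structure on $\bigoplus_i M_i$ that extends the $V$-module structure, and whose multiplication restricts to nonzero intertwining operators $M_i\otimes M_j\to M_{i+j}((z))$.
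\end{defn}

The double braiding of $J$ with a simple module $M$ is the scalar
\[ \mu(J,M)=\exp2\pi i\bigl(h(J\boxtimes M)-h(J)-h(M)\bigr). \]
It is multiplicative in $J$, and $\mu(J,J)=\Omega(J)^2$. For a general module $X$, the double braiding is $1_J\boxtimes m_X$ for a natural automorphism $m_X$ of $X$. If $J^n\cong V$, then $m_X^n=1$ by the hexagon axiom, so $X$ is canonically the sum of the eigenspaces of $m_X$. We say that $X$ \emph{has charge} $\mu$ if $m_X=\mu$.

Suppose $J$ has integral weights and order $n$. Then $\mu(J,J')=1$, so $\mu(J,J)=1$. Hence $\varepsilon=\Omega(J)$ is $\pm1$, and all $J^k$ have integral weights. We use the following known result.

\begin{prop}[{\cite[Theorem 3.12]{CKL15}, \cite{CKM17,Mc21b}}]\label{prop:induce}
The sum $W_J=\bigoplus_{k\in\bZ/n}J^k$ is a vertex superalgebra, in which $J^k$ has parity $\varepsilon^k$. If $X$ has charge $e^{2\pi i\lambda}$, then $\bigoplus_k J^k\boxtimes X$ is a twisted $W_J$-module, functorially in $X$. The field $Y(a,x)$ of $a\in J^k$ has exponents in $k\lambda+\bZ$.
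\end{prop}

The next lemma is also known \cite{CKLR19}. We recall the proof, because we need it for a M\"obius vertex algebra.

\begin{lem}\label{lem:invertible}
Let $W=\bigoplus_{i\in A}W_i$ be a simple vertex superalgebra graded by a finite abelian group, with nonzero components of definite parity. If the $W_i$ lie in a vertex tensor category of $W_0$-modules, then they are invertible.
\end{lem}
\begin{proof}
Let $X=W_i\boxtimes W_{-i}$. The multiplication $e:X\to W_0$ is onto, by simplicity. Two uses of associativity give $e\boxtimes1=1\boxtimes e$ as maps $X\boxtimes X\to X$. Let $K=\ker e$. On $K\boxtimes X$ the first map vanishes, while the second has image $K$ by right exactness. Thus $K=0$.
\end{proof}

\subsection{Exchange data}

In this subsection and in \S\ref{sec:inequality}, $V$ is any simple vertex operator algebra. We fix simple modules $J$ and $J^-$ with integral weights, and a nonzero intertwining operator $Y:J\otimes J^-\to V((x))$.

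\begin{defn}
An \emph{exchange datum} on a module $E$ consists of modules $E^\pm$, a sign $\varepsilon$, a real number $\lambda$, and four intertwining operators, all written $Y$. Those of $J$ map $E$ to $E^+$ and $E^-$ to $E$, with exponents in $\lambda+\bZ$. Those of $J^-$ map $E$ to $E^-$ and $E^+$ to $E$, with exponents in $-\lambda+\bZ$. For $a\in J$, $b\in J^-$ and $v\in E$, we require the series
\[ Y(a,x)Y(b,y)v,\qquad \varepsilon\,Y(b,y)Y(a,x)v,\qquad Y(Y(a,x-y)b,y)v \]
to be the expansions of one element of $(x/y)^\lambda E[[x,y]][x^{-1},y^{-1},(x-y)^{-1}]$.
\end{defn}

Taking residues gives the Borcherds identity on $E$. For $p\in\bZ$, $m\in-\lambda+\bZ$ and $l\in\lambda+\bZ$, it reads
\begin{equation}\label{eq:borcherds}
\sum_{j\ge0}\binom mj (a(p+j)b)(m+l-j)=\sum_{j\ge0}(-1)^j\binom pj\Bigl(a(m+p-j)b(l+j)-\varepsilon(-1)^p\,b(l+p-j)a(m+j)\Bigr).
\end{equation}
The $n$th tensor power of an exchange datum is an exchange datum over $V^{\otimes n}$, with parameters $\varepsilon^n$ and $n\lambda$, because the expansion maps are multiplicative. Proposition \ref{prop:induce} gives an exchange datum on each $J^k\boxtimes X$, with $J^-=J'$ and $E^\pm=J^{k\pm1}\boxtimes X$. Here is a second source of examples (compare \cite[\S5.6]{FHL93}).

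\begin{lem}\label{lem:vacuum}
The module $E=V$ has an exchange datum with $E^+=J$ and $E^-=J^-$.
\end{lem}
\begin{proof}
Take $\varepsilon=1$ and $\lambda=0$. Define the three missing operators by skew-symmetry, $Y(u,x)w=e^{xL(-1)}Y(w,-x)u$. The three series are then obtained by applying $e^{yL(-1)}$ to
\[ Y(a,x-y)Y(v,-y)b,\qquad Y(Y(v,-x)a,-y+x)b,\qquad Y(v,-y)Y(a,x-y)b. \]
These are expansions of one element, by the Jacobi identity for the given intertwining operator.
\end{proof}

\subsection{Pseudo-trace functions}

Let $V$ be strongly finite. For $\tau$ in the upper half plane, we write $q^r=e^{2\pi ir\tau}$ and $\chi_M(\tau)=\tr_Mq^{L(0)-c/24}$.

\begin{defn}
A \emph{trace datum} $(X,B,\phi)$ consists of a module $X$, a finite dimensional algebra $B$ acting on $X$ by module endomorphisms, and a symmetric linear functional $\phi$ on $B$, such that each $X_{[h]}$ is projective over $B$. Its \emph{pseudo-trace function} is
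\[ F_X(v,\tau)=\sum_h\Tr^\phi_{X_{[h]}}o(v)\,q^{L(0)-c/24}\qquad(v\in V). \]
Here $o(v)$ is the weight-preserving mode of $v$, and $\Tr^\phi$ is the Hattori--Stallings trace followed by $\phi$.
\end{defn}

We have $\Tr^\phi(fg)=\Tr^\phi(gf)$ for $B$-linear maps between finitely generated projective $B$-modules. Following \cite{Z96}, set $Y[a,z]=Y(e^{zL(0)}a,e^z-1)=\sum_ja[j]z^{-j-1}$, and let $L[0]$ be the associated grading operator. If $a$ and $b$ have $L[0]$-weights $w_a$ and $w_b$, then $a[j]b$ has $L[0]$-weight $w_a+w_b-j-1$.

\begin{thm}[\cite{Mi04}, in the form of \cite{AN13,GZ25}]\label{thm:miyamoto}
Each $F_X(v,\tau)$ is a polynomial in $\tau$ whose coefficients are $q$-series that converge absolutely for $0<|q|<1$. The span of the pseudo-trace functions is stable under the operator $S$ given by $(SF)(v,\tau)=\tau^{-w}F(v,-1/\tau)$ for $v$ of $L[0]$-weight $w$.
\end{thm}

\begin{lem}\label{lem:vacuum-value}
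Let $(X,B,\phi)$ be a trace datum, and let $J$ be a simple current. Then each $(J^k\boxtimes X,B,\phi)$ is a trace datum. There are polynomials $p_M$, indexed by the simple modules and independent of $k$, such that
\[ F_{J^k\boxtimes X}(\unit,\tau)=\sum_Mp_M(\tau)\,\chi_{J^k\boxtimes M}(\tau). \]
\end{lem}
\begin{proof}
Let $P_M$ be the projective cover of $M$. The functor $X\mapsto X_{[h]}$ is exact, so it is represented by a projective module. Evaluating on simple modules identifies that module, and gives an isomorphism
\[ X_{[h]}\cong\bigoplus_M\Hom_V(P_M,X)\otimes M_{[h]}, \]
natural in $X$. Thus the weight spaces of $X$ are projective over $B$ if and only if all $\Hom_V(P_M,X)$ are. Since $J^k\boxtimes-$ is an equivalence, we have $\Hom_V(P_{J^k\boxtimes M},J^k\boxtimes X)\cong\Hom_V(P_M,X)$, compatibly with all endomorphisms of $X$. This proves the first claim.

The nilpotent part $\nu_X$ of $L(0)$ is a module endomorphism commuting with $B$. The double braiding with $J^k$ is semisimple, so the balancing identity gives $\nu_{J^k\boxtimes X}=1\boxtimes\nu_X$. We may therefore take $p_M(\tau)$ to be the value of $\Tr^\phi$ on $e^{2\pi i\tau\nu_X}$, acting on $\Hom_V(P_M,X)$.
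\end{proof}

\section{Character estimates}

\subsection{A tensor power inequality}\label{sec:inequality}

We return to an arbitrary simple vertex operator algebra $V$, with $J$ and $J^-$ as before.

\begin{lem}\label{lem:unit}
For each nonzero homogeneous $a\in J$, there is $b\in J^-$ with $Y(a,1)b\in\unit+\prod_{k>0}V_k$.
\end{lem}
\begin{proof}
Let $K$ be the space of $f\in V'$ that vanish on $Y(a,1)J^-$. Given $u\in V$, choose $d\ge0$ such that $u(j)a=0$ for $j\ge d$. The operators $\Res_xx^m(x-1)^dY(u,x)$ commute with $Y(a,1)$, so their transposes preserve $K$. Each of them equals $u(m+d)$ plus a combination of modes of smaller index. For $f\in K$ we have $f\circ u(m)=0$ when $m\ll0$, so induction gives $f\circ u(m)\in K$ for all $m$.

Hence $K$ is a submodule of the simple module $V'$. It is proper, because $J$ is simple and so $Y(a,x)\ne0$. Thus $K=0$, and $Y(a,1)J^-$ projects onto the finite dimensional space $\bigoplus_{k\le0}V_k$.
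\end{proof}

\begin{thm}\label{thm:inequality}
There is a constant $C$, depending only on $J$ and $J^-$, such that every exchange datum on a nonzero module with real weights satisfies
\[ \ch_E(q)^2\le q^{-C}\ch_{E^+}(q)\ch_{E^-}(q)\qquad(0<q<1). \]
\end{thm}
\begin{proof}
Take $a$ and $b$ from Lemma \ref{lem:unit}. Let $\alpha$ be the weight of $a$, and write $b=\sum_{w\le\beta}b_w$ with $b_w$ of weight $w$. The component of $Y(a,1)b$ of weight $-j$ is
\[ \sum_wa(\alpha+w-1+j)b_w, \]
which is $\unit$ for $j=0$ and zero for $j>0$. Fix $m\in-\lambda+\bZ$. Apply \eqref{eq:borcherds} to $a$ and $b_w$, with $p=\alpha+w-1$ and $l=-1-m$, and sum over $w$. The left side becomes the identity of $E$. It follows that $v\in E$ is determined by the vectors
\[ a(m+j)v\in E^+,\qquad b_w(j-1-m)v\in E^-\qquad(j\ge0,\ w\le\beta). \]
In particular $E^+$ and $E^-$ are not both zero, and letting $m\to\pm\infty$ for a fixed $v\neq0$ shows that neither is. We may therefore assume that both characters are finite and positive. The displayed operators raise weights by $\alpha-m-1-j$ and $w+m-j$ respectively. Comparing dimensions and summing geometric series, we obtain
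\begin{equation}\label{eq:crude}
\ch_E\le(1-q)^{-2}\bigl(q^{m+1-\alpha}\ch_{E^+}+q^{-m-\beta}\ch_{E^-}\bigr).
\end{equation}

The vectors $a^{\otimes n}$ and $b^{\otimes n}$ satisfy the conclusion of Lemma \ref{lem:unit} over $V^{\otimes n}$. So \eqref{eq:crude} holds for the $n$th tensor power of the datum, with $n\alpha$ and $n\beta$ in place of $\alpha$ and $\beta$, and with the same factor $(1-q)^{-2}$. Choose a real number $m_0$ such that
\[ q^{m_0-\alpha}\ch_{E^+}=q^{-m_0-\beta}\ch_{E^-}, \]
and call the common value $D$. Taking $m\in-n\lambda+\bZ$ in the interval $[nm_0-1,nm_0]$, we get $\ch_E^n\le2(1-q)^{-2}D^n$. Let $n\to\infty$. Then $\ch_E\le D$, and $D^2=q^{-\alpha-\beta}\ch_{E^+}\ch_{E^-}$.
\end{proof}

\begin{rem}
For Fock modules of the rank one Heisenberg algebra, the proof gives $C=2h(J)$, and equality holds.
\end{rem}

\begin{cor}\label{cor:lower}
Let $V$ be simple and self-dual, and let $M$ be a simple module with rational weights. Then there is a constant $C$ such that $\ch_V(q)\le q^{-C}\ch_M(q)$ for $0<q<1$.
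\end{cor}
\begin{proof}
After replacing $V$ and $M$ by tensor powers, we may assume that $M$ has integral weights. Since $V\cong V'$, there is a nonzero intertwining operator $M\otimes M'\to V((x))$ \cite[\S\S5.4--5.5]{FHL93}. Apply Lemma \ref{lem:vacuum} and Theorem \ref{thm:inequality}, and note that $\ch_{M'}=\ch_M$.
\end{proof}

\begin{cor}\label{cor:cyclic}
Let $E_k$, for $k\in\bZ/n$, be nonzero modules with real weights and finite characters. Suppose each has an exchange datum with $E_k^\pm=E_{k\pm1}$. If $\psi^n=1$ and $\psi\ne1$, then
\[ \sum_k\psi^{-k}\ch_{E_k}(e^{-t})=O\bigl(t\,\ch_{E_0}(e^{-t})\bigr)\qquad(t\to0^+). \]
\end{cor}
\begin{proof}
Let $d_k=\log(\ch_{E_{k+1}}/\ch_{E_k})$. We may take $C\geq 0$, and Theorem \ref{thm:inequality} says that $d_k\ge d_{k-1}-Ct$. Going around the cycle gives $|d_k-d_l|\le nCt$ for all $k,l$. Since $\sum_kd_k=0$, each $d_k$ is $O(t)$. Thus $\ch_{E_k}=(1+O(t))\ch_{E_0}$, and $\sum_k\psi^{-k}=0$.
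\end{proof}

\subsection{Growth of characters}

Corollary \ref{cor:cyclic} gains only one power of $t$. In a logarithmic theory, the $S$-transformation could a priori lose several powers of $t$. We now show that it does not, at the leading exponential order.

\begin{prop}\label{prop:growth}
Let $V$ be strongly finite, and put $\gamma=4\pi^2(c/24-\hmin)$. Then every simple module $M$ satisfies $\ch_M(e^{-t})=O(e^{\gamma/t})$ as $t\to0^+$.
\end{prop}
\begin{proof}
We first reduce to $M=V$. Filter $M$ by the spans of the vectors $u_1(-1-k_1)\cdots u_r(-1-k_r)w$ with $k_i\ge0$ and $\sum k_i\ge k$, and filter $V$ in the same way. By \cite{L05}, $\operatorname{gr}V$ is a commutative algebra, and $\operatorname{gr}M$ is a module generated by $M/C_2(M)$. The filtrations are finite on each weight space, because $V$ is $\bN$-graded. Hence $\ch_M\le\ch_V\cdot\ch_{M/C_2(M)}$, and the last factor is bounded as $q\to1$.

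By Theorem \ref{thm:miyamoto} and Lemma \ref{lem:vacuum-value}, there are polynomials $p_M$ with
\[ \chi_V(it/2\pi)=\sum_Mp_M(2\pi i/t)\,\chi_M(2\pi i/t). \]
Expand the right side in powers of $e^{-4\pi^2/t}$, and take the first term that does not vanish. We obtain
\begin{equation}\label{eq:asymptotic}
\ch_V(e^{-t})\sim\kappa\,t^{-d}e^{\gamma_1/t}
\end{equation}
with $\kappa>0$, an integer $d\ge0$, and $\gamma_1\le\gamma$. It remains to show that $d=0$.

Let $U\subset V\otimes V$ be the fixed point subalgebra of the transposition. It is simple \cite{DM97}. It is self-dual, because the product form on $V\otimes V$ is invariant under the transposition. Its character is at least $\frac12\ch_V^2$. By \cite{BDM02}, the space $V$ carries a module structure for $V\otimes V$, twisted by the transposition, with grading operator $\frac12L(0)+\frac c{16}$. Apply Corollary \ref{cor:lower} to $U$ and a simple $U$-subquotient of this twisted module. The result is
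\[ \ch_V(e^{-t})^2=O\bigl(\ch_V(e^{-t/2})\bigr). \]
On substituting \eqref{eq:asymptotic}, the exponentials cancel, leaving $t^{-2d}=O(t^{-d})$. Hence $d=0$.
\end{proof}

\section{Spin and statistics}

\subsection{Two-point functions}

Let $V$ be strongly finite, and let $J$ be an integral-weight simple current of order $n$, with $\varepsilon=\Omega(J)$. Let $(X,B,\phi)$ be a trace datum such that $X$ has charge $\mu=e^{2\pi i\lambda}$. For each $\psi$ with $\psi^n=1$, set
\[ F_X^\psi=\frac1n\sum_{k\in\bZ/n}\psi^{-k}F_{J^k\boxtimes X}, \]
so that $F_X=\sum_\psi F_X^\psi$.

\begin{lem}\label{lem:periods}
Fix $a\in J$, $b\in J'$ and $\tau$. The Laurent series $F_X^\psi(Y[a,z]b,\tau)$ converges near $z=0$, and extends to a meromorphic function $G$ on $\bC$ with
\[ G(z+2\pi i)=\mu\,G(z),\qquad G(z+2\pi i\tau)=\varepsilon\psi\,G(z). \]
\end{lem}
\begin{proof}
We work in the twisted module $\bigoplus_kX_k$ of Proposition \ref{prop:induce}, where $X_k=J^k\boxtimes X$. Write $Y(x^{L(0)}a,x)=\sum_ra_rx^{-r}$, with $r\in-\lambda+\bZ$, and similarly for $b$. The modes are $B$-linear, and $[L(0),a_r]=-ra_r$. The case $p=0$ of \eqref{eq:borcherds} gives
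\begin{equation}\label{eq:commutator}
a_rb_{-r}-\varepsilon\,b_{-r}a_r=\sum_{j\ge0}\frac{r^j}{j!}\,o(a[j]b).
\end{equation}
For the moment we regard traces as formal series in $q$, with coefficients in $\bC[\tau]$. Put $\beta=\varepsilon\psi$, and
\[ g_r=\frac1n\sum_k\psi^{-k}\Tr^\phi_{X_k}a_rb_{-r}q^{L(0)-c/24},\qquad P(r)=\sum_{j\ge0}\frac{r^j}{j!}F_X^\psi(a[j]b,\tau). \]
Note that $P$ is a polynomial in $r$. By cyclicity,
\[ \Tr^\phi_{X_k}b_{-r}a_rq^{L(0)}=q^r\,\Tr^\phi_{X_{k+1}}a_rb_{-r}q^{L(0)}. \]
So \eqref{eq:commutator} implies
\begin{equation}\label{eq:recursion}
(1-\beta q^r)g_r=P(r).
\end{equation}

The weight-preserving part of $Y(e^{zL(0)}a,e^z)Y(b,1)$ is
\[ \sum_{r>0}(a_rb_{-r}-\varepsilon b_{-r}a_r)e^{-rz}+\varepsilon\sum_{r>0}b_{-r}a_re^{-rz}+\sum_{r\le0}a_rb_{-r}e^{-rz}. \]
On each weight space the last two sums are finite. By \eqref{eq:commutator}, the first converges for $\operatorname{Re}z>0$ to $e^{\lambda z}$ times a rational function of $e^z$. By the defining property of an exchange datum, the Laurent expansion of the total at $z=0$ is $o(Y[a,z]b)$. Taking traces, we find that
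\begin{equation}\label{eq:G}
F_X^\psi(Y[a,z]b,\tau)=R(z)+\sum_{r>0}\beta q^rg_re^{-rz}+\sum_{r\le0}g_re^{-rz},
\end{equation}
where $R(z)$ is the meromorphic continuation of $\sum_{r>0}P(r)e^{-rz}$.

We now check convergence. For $r\ne0$, equation \eqref{eq:recursion} shows that $g_r$ converges. It also bounds the coefficient of $e^{-rz}$ in the two sums of \eqref{eq:G} by a polynomial in $|r|$ times $|q|^{|r|}$, and this bound holds even after taking absolute values termwise in $q$. If the term $g_0$ occurs, its convergence follows from the constant term of \eqref{eq:G}. Thus the right side of \eqref{eq:G} defines a meromorphic function $G$ on the strip $|\operatorname{Re}z|<2\pi\operatorname{Im}\tau$, whose Laurent expansion at $0$ is the left side.

The first period relation holds because $e^{-2\pi ir}=\mu$ for all $r$. On the right half of the strip, \eqref{eq:recursion} gives $G(z)=\sum_rg_re^{-rz}$. On the left half we have $R(z)=-\sum_{r\le0}P(r)e^{-rz}$, and therefore
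\[ G(z)=\sum_r\beta q^rg_re^{-rz}=\beta\,G(z-2\pi i\tau). \]
This relation continues $G$ to $\bC$, and is the second period relation.
\end{proof}

\subsection{Simple current extensions}

\begin{thm}\label{thm:spin}
Let $V$ be strongly finite, and let $N$ be any ground state module. Then every simple current $J$ satisfies $\Omega(J)=\exp2\pi i\bigl(h(J\boxtimes N)-h(N)\bigr)$.
\end{thm}
\begin{proof}
Suppose first that $J$ has integral weights, and keep the notation $n$ and $\varepsilon$. We must show that $\mu(J,N)=\varepsilon$.

Let $f(v,\tau)=\tr_No(v)q^{L(0)-c/24}$. By Theorem \ref{thm:miyamoto}, $Sf$ is a sum of pseudo-trace functions $F_X$, and we may assume that each $X$ has a definite charge. Collecting the functions $F_X^\psi$ according to $\psi$, we write $Sf=\sum_\psi F^{(\psi)}$. For $a\in J$ and $b\in J'$ of $L[0]$-weights $w_a$ and $w_b$, we have
\[ \sum_\psi F^{(\psi)}(Y[a,z]b,\tau)=\tau^{-w_a-w_b}f\bigl(Y[a,z/\tau]b,-1/\tau\bigr). \]
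By Lemma \ref{lem:periods}, all terms are meromorphic functions of $z$. Consider the translation $z\mapsto z+2\pi i\tau$. It multiplies the summand indexed by $\psi$ by $\varepsilon\psi$. It shifts $z/\tau$ by $2\pi i$, so it multiplies the right side by $\mu(J,N)$. Eigenvectors with distinct eigenvalues are independent, and the vectors $a[j]b$ span $V$. Hence $F^{(\psi)}=0$ unless $\varepsilon\psi=\mu(J,N)$.

Assume that $\mu(J,N)\ne\varepsilon$. Then $F^{(1)}=0$. By Lemma \ref{lem:vacuum-value}, $\chi_N(-1/\tau)=(Sf)(\unit,\tau)$ is a finite sum of terms
\[ p(\tau)\sum_k\psi^{-k}\chi_{J^k\boxtimes M}(\tau), \]
with $p$ a polynomial, $M$ simple, and $\psi\ne1$. Set $\tau=it/2\pi$, and let $t\to0^+$. The polynomials remain bounded. By Corollary \ref{cor:cyclic} and Proposition \ref{prop:growth}, each term is $O(te^{\gamma/t})$. On the other hand, $N$ is a ground state module, so
\[ \chi_N(2\pi i/t)\sim\dim N_{[\hmin]}\cdot e^{\gamma/t}. \]
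This is a contradiction.

In general, write $h(J)=r/s$ with $s>0$, and choose $m>0$ with $m\equiv-r\pmod s$. Let $L$ be the lattice with an orthogonal basis $\alpha_1,\dots,\alpha_m$ of norm $2s$, and let $\xi=(\alpha_1+\dots+\alpha_m)/s\in L^*$. Then $(\xi,\xi)/2=m/s$. The algebra $V\otimes V_L$ is strongly finite, and its simple modules, fusion products and braidings are computed factor by factor \cite{Mc23}. In particular, $N\otimes V_L$ is a ground state module, and $J\otimes V_{L+\xi}$ is a simple current of integral weight. Since $\cY(e^\xi,z)e^\xi$ has leading term $z^{(\xi,\xi)}e^{2\xi}$, we have $\Omega(V_{L+\xi})=e^{2\pi im/s}$. Thus passing to $V\otimes V_L$ multiplies both sides of the formula by $e^{2\pi im/s}$, and the first case applies.
\end{proof}

\begin{thm}\label{thm:extension}
Let $V$ be strongly finite, let $N$ be any ground state module, and let $\{M_i\}_{i\in A}$ be a group of simple currents.
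\begin{enumerate}
\item $\bigoplus_{i\in A}M_i$ is a simple current extension of $V$ if and only if $h(M_i\boxtimes N)-h(N)\in\bZ$ for all $i$. The structure is then unique up to isomorphism.
\item If the $M_i$ have integral weights, then $\bigoplus_{i\in A}M_i$ is a vertex superalgebra, in which $M_i$ is odd exactly when $h(M_i\boxtimes N)-h(N)\in\frac12+\bZ$.
\item If no $V$-module has a negative weight, then $\Omega(J)=e^{2\pi ih(J)}$ for every simple current. In particular, every group of integral-weight simple currents gives an extension.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem \ref{thm:spin}, the condition in (1) says that $\Omega(M_i)=1$ for all $i$. This is necessary, by skew-symmetry. Conversely, it implies that the double braidings $\Omega(M_{i+j})/\Omega(M_i)\Omega(M_j)$ are trivial, so the intertwining operators among the $M_i$ have integral exponents. By associativity of intertwining operators, they form a one dimensional commutativity datum in the sense of \cite{C14}. Theorem 2.2.13 of \cite{C14} says that such a datum with trivial quadratic form yields a vertex algebra, unique up to isomorphism.

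In (2), $\Omega(M_i)=\mu(M_i,N)$ is a character $(-1)^{p(i)}$ of $A$. An abelian 3-cocycle is determined up to coboundary by its quadratic form \cite[\S1.2]{C14}. So we may rescale the intertwining operators to make the associativity defect trivial and the skew-symmetry defect $(-1)^{p(i)p(j)}$. These are the axioms of a vertex superalgebra.

In (3), $V$ is itself a ground state module, so we may take $N=V$.
\end{proof}

\begin{rem}
The triplet algebra $\mathcal W(p)$ has a simple current $J$ of weight $(3p-2)/4$. Its ground state module $N$ has weight $-(p-1)^2/4p$, and $J\boxtimes N$ has weight $(2p-1)/4p$. Hence $\Omega(J)=i^p$. For $p=2$, this explains why symplectic fermions are odd although they have weight $1$.
\end{rem}

\subsection{Twisted modules}

\begin{thm}\label{thm:twisted}
Let $W$ be a $C_2$-cofinite vertex operator algebra that is either holomorphic, or strongly finite with $W_0=\bC\unit$. Let $g\ne1$ be an automorphism of finite order. Then the lowest weight of any simple $g$-twisted module $T$ is strictly greater than the least weight of an untwisted module.
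\end{thm}
\begin{proof}
Let $n$ be the order of $g$, and let $E_k$ be the $e^{2\pi ik/n}$-eigenspace of $g$. By \cite{DM97}, $V=E_0$ is simple, and the $E_k$ are nonzero simple $V$-modules. Put $J=E_1$ and $J^-=E_{-1}$.

Suppose $W$ is holomorphic. Its multiplication gives an exchange datum on each $E_k$, so Corollary \ref{cor:cyclic} gives
\[ \tr_Wg\,e^{-tL(0)}=O\bigl(t\ch_W(e^{-t})\bigr). \]
By \cite{DLM00}, the $S$-transforms of $\tr_Wg\,q^{L(0)-c/24}$ and $\chi_W$ are nonzero multiples of $\chi_T$ and $\chi_W$ respectively. Therefore $e^{-4\pi^2h(T)/t}=O(te^{-4\pi^2h(W)/t})$, which forces $h(T)>h(W)$.

In the second case, $V$ is $C_2$-cofinite by \cite{Mi15}, hence strongly finite. By Lemma \ref{lem:invertible}, $J$ is a simple current, and $W=W_J$. We have $\Omega(J)=1$ and $h(J)\in\bZ$. By Theorem \ref{thm:spin}, every ground state module $N$ of $V$ has $\mu(J,N)=1$. So $W\boxtimes N$ is an untwisted $W$-module, with lowest weight $\hmin(V)$.

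Now let $M$ be a simple $V$-submodule of $T$. The fields of $J$ act nontrivially on $M$, since their products with those of $J^-$ yield the identity. They have non-integral exponents, so $\mu(J,M)\ne1$. Since $M$ generates $T$, the $V$-module $T$ is a quotient of $\bigoplus_kJ^k\boxtimes M$. All of these summands have charge $\mu(J,M)$, so none is a ground state module. Thus $h(T)>\hmin(V)$.
\end{proof}

\begin{rem}
Let $W$ be strongly rational and holomorphic, and let $G$ be a finite solvable group of automorphisms. Theorem \ref{thm:twisted} and \cite[Proposition 1.2]{Mo18} show that every simple non-vacuum module of $W^G$ has strictly positive weight.
\end{rem}

\subsection{The M\"obius case}

We finish by showing that the conformal vector cannot be dropped from Theorems \ref{thm:spin} and \ref{thm:extension}.

\begin{prop}
There is a simple, self-dual, $\bN$-graded, $C_2$-cofinite M\"obius vertex algebra with a unique ground state module $N$, and an even simple current $\tilde J$ of weight $2$, such that $h(\tilde J\boxtimes N)-h(N)=\frac12$.
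\end{prop}
\begin{proof}
Let $\mathcal F$ be the vertex superalgebra generated by an odd field $\theta(z)=\sum_r\theta_rz^{-r-3/2}$, with
\[ \theta(z)\theta(w)\sim(z-w)^{-3},\qquad\text{that is,}\qquad\{\theta_r,\theta_s\}=\tfrac12(r^2-\tfrac14)\delta_{r+s,0}. \]
It is the exterior algebra on the vectors $e_a=\partial^a\theta$, $a\geq0$. It is simple, and it is M\"obius, with $[L(m),\theta_r]=(\frac m2-r)\theta_{r+m}$ for $m=0,\pm1$. Let $V$ and $J$ be its even and odd parts. Then $V$ is simple, and it is self-dual because $V_0=\bC\unit$ and $V_1=0$.

\emph{Cofiniteness.} The vectors $e_ae_b$ strongly generate $V$. Let $x_m$ be the class of $e_0e_m$ in $V/C_2(V)$. Derivatives lie in $C_2(V)$, so $e_ae_b\equiv(-1)^ax_{a+b}$, and $x_m=0$ for even $m$. With $s=a+b+c+d+3$, Wick's theorem gives
\[ (e_ae_b)(-1)(e_ce_d)\equiv e_ae_be_ce_d-\frac{x_s}2\left(\frac{(-1)^{b+d}}{b+c+3}-\frac{(-1)^{b+c}}{b+d+3}-\frac{(-1)^{a+d}}{a+c+3}+\frac{(-1)^{a+c}}{a+d+3}\right). \]
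In particular $x_mx_{m'}$ is a multiple of $x_{m+m'+3}$, since $e_0^2=0$. Now apply the formula to $(e_0e_1)(-1)\partial(e_0e_m)\in C_2(V)$, with $m$ even. The quartic terms vanish, and we obtain
\[ \left(\frac2{15}-\frac2{(m+3)(m+5)}\right)x_{m+5}=0. \]
The coefficient is nonzero for $m\ge2$. Hence $1,x_1,x_3,x_5$ span $V/C_2(V)$, and the Zhu algebra $A(V)$ has dimension at most $4$. The $V$-modules form a braided tensor category \cite[Lemma 3.2.9]{C14}, so $J$ is a simple current by Lemma \ref{lem:invertible}.

\emph{Simple modules.} Let $R$ be the twisted Fock module with $r\in\bZ$, generated by a vector $v$ with $\theta_rv=0$ for $r>0$ and $\theta_0v=\kappa v$, where $\kappa^2=-\frac1{16}$. It is simple over $V$: the modes of the $e_ae_b$ recover every product $\theta_r\theta_s$ on any given vector, and $\theta_0$ is invertible. The operators
\[ L(m)=\sum_{r\in\bZ}\frac{m/2-r}{r^2-1/4}\,{:}\theta_{r+m}\theta_{-r}{:}+\mathrm{const}\cdot\delta_{m,0} \]
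have the required commutators with the $\theta_r$. They therefore satisfy the $\mathfrak{sl}_2$ relations for a unique choice of the constant. We have $L(-1)v=4\kappa\,\theta_{-1}v$ and $L(1)\theta_{-1}v=\frac32\kappa v$, so $2h(R)=6\kappa^2$. Thus $V$, $J$ and $R$ are simple modules of weights $0$, $\frac32$ and $-\frac3{16}$.

There are no others. The modes $\theta_{\pm1/2}$ anticommute with all modes, so $\Lambda[\theta_{1/2},\theta_{-1/2}]\otimes\mathcal F$ is an $\mathcal F$-module. The lowest weight space of its even part has basis $1,\theta_{-1/2}\theta_{1/2}$, and $o(e_0e_1)$ acts on it as a nonzero nilpotent operator. The algebra $A(V)$ is commutative, since it has dimension at most $4$ and has three distinct characters. It contains an element that does not act semisimply, so it has at most three simple modules.

\emph{Conclusion.} The ground state module of $V$ is $R$. The twisted action of $\mathcal F$ shows that $J\boxtimes R\cong R$, although $\Omega(J)=-1$. Finally, let $I$ be the Ising vertex operator algebra, and let $I_{1/2}$ be its odd simple current of weight $\frac12$. Over $V\otimes I$, the current $\tilde J=J\otimes I_{1/2}$ is even and has weight $2$. The unique ground state module is $N=R\otimes I$, and $\tilde J\boxtimes N=R\otimes I_{1/2}$.
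\end{proof}

This example has a module of negative weight. We do not know whether part (3) of Theorem \ref{thm:extension} extends to M\"obius vertex algebras.

\end{document}
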